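\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}

\title[Strong $BV$-extension by successive approximation]{Strong $BV$-extension and $W^{1,1}$-extension by successive approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garc\'ia-Bravo and Rajala that, for bounded Euclidean domains, the $W^{1,1}$-extension property, the strong $BV$-extension property and the strong extension property for sets of finite perimeter coincide. Extensions are obtained from strict approximations by means of a cutoff function and a geometric series. We also give a short proof of their characterization of planar $W^{1,1}$-extension domains, through a criterion that holds in every dimension.
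\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout the paper $\Omega\subset\R^n$, $n\ge2$, is a bounded domain. For an open set $U\subset\R^n$, the space $BV(U)$ consists of those $u\in L^1(U)$ whose distributional gradient $Du$ is a finite measure. We write $\|Du\|$ for the variation of this measure and use the norm
\[
\|u\|_U=\|u\|_{L^1(U)}+\|Du\|(U).
\]
The functions for which $Du$ is absolutely continuous form the Sobolev space $W^{1,1}(U)$, on which $\|\cdot\|_U$ is the usual Sobolev norm. One calls $\Omega$ a \emph{$W^{1,1}$-extension domain} if each $u\in W^{1,1}(\Omega)$ is the restriction of some $v\in W^{1,1}(\R^n)$ with $\|v\|_{\R^n}\le C\|u\|_\Omega$, where $C$ does not depend on $u$. Replacing $W^{1,1}$ by $BV$ gives the notion of a \emph{$BV$-extension domain}. In neither case is $v$ required to depend linearly on $u$.

Lipschitz domains \cite{Stein}, and more generally uniform domains \cite{Jones}, have both properties. Burago and Maz'ya \cite{BM} reduced the extension of $BV$-functions to the extension of sets of finite perimeter. For simply connected planar domains the two properties are described by curves in the complement, see \cite{KMS} for $BV$ and \cite{KRZ} for $W^{1,1}$. They are different: functions on a slit disk can be extended in $BV$, but the extension may have to jump across the slit. The next two definitions, taken from \cite{GR}, forbid such jumps. In the second one $P$ is the perimeter and $\partial^M$ the essential boundary.

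\begin{definition}[Strong $BV$-extension domain]
Put
\[
BV_*(\R^n)=\{v\in BV(\R^n):\|Dv\|(\partial\Omega)=0\}.
\]
We call $\Omega$ a \emph{strong $BV$-extension domain} if each $u\in BV(\Omega)$ is the restriction of some $v\in BV_*(\R^n)$ with $\|v\|_{\R^n}\le C\|u\|_\Omega$, where $C$ does not depend on $u$.
\end{definition}

\begin{definition}[Strong extension of sets]
We say that $\Omega$ has the \emph{strong extension property for sets of finite perimeter} if, for some constant $C$, to each measurable $E\subset\Omega$ with $P(E,\Omega)<\infty$ there corresponds a measurable $\widetilde E\subset\R^n$ with
\begin{enumerate}
\item[(PE1)] $\chi_{\widetilde E}=\chi_E$ almost everywhere in $\Omega$,
\item[(PE2)] $P(\widetilde E,\R^n)\le CP(E,\Omega)$,
\item[(PE3)] $\Ha^{n-1}(\partial^M\widetilde E\cap\partial\Omega)=0$.
\end{enumerate}
\end{definition}

Our main purpose is to simplify the proof of the following result.

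\begin{theorem}[Garc\'ia-Bravo and Rajala {\cite[Theorem 1.3]{GR}}]\label{thm:main}
For a bounded domain $\Omega\subset\R^n$ the following conditions are equivalent:
\begin{enumerate}
\item $\Omega$ is a $W^{1,1}$-extension domain;
\item $\Omega$ is a strong $BV$-extension domain;
\item $\Omega$ has the strong extension property for sets of finite perimeter.
\end{enumerate}
\end{theorem}

The difficulty is that neither $W^{1,1}(\R^n)$ nor $BV_*(\R^n)$ is closed under $L^1$-limits of bounded sequences, since variation can concentrate on $\partial\Omega$. The proof in \cite{GR} rests on two constructions. One is a Whitney smoothing operator, which is shown by a covering argument to create no variation on the boundary. The other is a selection of level sets, inductive over scales and based on outer measures, which keeps the perimeters of their extensions from concentrating. Caputo, Koivu and Rajala \cite{CKR} found a proof that works in metric measure spaces. They replace the Whitney operator by a smoothing adapted to the given function \cite[Proposition 4.1]{CKR}, for which the same boundary property has to be established, and they pass from sets to functions by taking limits of step functions with the help of Mazur's lemma. The later papers \cite{CKLR,GR26} build on these two works.

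Here we need neither a smoothing with boundary control nor a limit of approximate extensions. Suppose that $u$ is a strict limit in $\Omega$ of functions that have good extensions. After a correction in a compact part of $\Omega$, one of these functions is close to $u$ \emph{in norm}. We then treat the error in the same way and sum the resulting geometric series. As the series converges in norm, nothing can concentrate on $\partial\Omega$. This is Proposition \ref{prop:key}. Applied to mollifications, to smooth approximations and to step functions, it gives $(2)\Rightarrow(1)$, $(1)\Rightarrow(2)$ and $(3)\Rightarrow(2)$, respectively. The implication $(2)\Rightarrow(3)$ comes from the coarea formula. The proof is complete at the end of Section \ref{sec:main} and quotes only textbook facts. Unlike the Whitney operator, it does not preserve linearity of extension operators, so it does not recover \cite[Corollary 1.5]{GR}.

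The ingredients are classical. The iteration is the one in the proof of the open mapping theorem, and joining two $L^1$-close functions by a cutoff is a standard device of the calculus of variations. Extending smooth approximations is how one shows that $W^{1,1}$-extension implies $BV$-extension \cite[Lemma 2.4]{KMS}, and the use of level sets goes back to \cite{BM}. The strict convergence of the mollifications of a strong extension is also well known, see \cite{AFP,KV}.

In the last two sections we reprove the other principal result of \cite{GR}.

\begin{theorem}[{\cite[Theorem 1.4]{GR}}]\label{thm:planar}
Let $\Omega\subset\R^2$ be a bounded $BV$-extension domain and let $\Omega_i$, $i\in I$, be the components of $\R^2\setminus\overline\Omega$. In order that $\Omega$ be a $W^{1,1}$-extension domain, it is necessary and sufficient that $\partial\Omega\setminus\bigcup_{i}\overline{\Omega_i}$ be purely $1$-unrectifiable.
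\end{theorem}

The original proof uses the decomposition of essential boundaries into Jordan curves \cite{ACMM}, the quasiconvexity argument of \cite{KMS}, and a lemma that pushes geodesics into a Jordan domain. We use none of these. Instead we show that, in any dimension, a bounded $BV$-extension domain is a $W^{1,1}$-extension domain exactly when at every boundary point outside a purely $(n-1)$-unrectifiable set it has density zero in some half-space (Theorem \ref{thm:onesided}). The necessity of this condition is a variant of \cite[Corollaries 4.1 and 4.3]{GR}. We have not found its sufficiency in the literature. Theorem \ref{thm:planar} then follows by extending the winding number of a single curve.

\section{Preliminaries}

The letter $C$ stands for constants that depend only on $\Omega$ and may change from line to line. We write $|E|$ for the Lebesgue measure of $E$, $u_E$ for the mean of $u$ over $E$, and $B(E,r)$ for the open $r$-neighbourhood of $E$. The Hausdorff measure $\Ha^{n-1}$ is normalized to agree with the Lebesgue measure on $\R^{n-1}$. A set $E$ has \emph{density zero} at $x$ if $|E\cap B(x,r)|=o(r^n)$ as $r\searrow0$, and $\partial^ME$ is the set of points at which neither $E$ nor its complement has density zero. The perimeter of $E$ in a Borel set $A$ is $P(E,A)=\|D\chi_E\|(A)$. Sets of finite perimeter may have infinite measure, as (PE2) requires when $E=\Omega$.

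\subsection{Standard facts on $BV$-functions}

For open $U\subset\R^n$ the spaces $BV(U)$ and $W^{1,1}(U)$ are complete, and so is the closed subspace $BV_*(\R^n)$ of $BV(\R^n)$. For Lipschitz $\eta$ we have the product rule $D(\eta u)=\eta\,Du+u\nabla\eta\,dx$. We say that $u_k\to u$ \emph{strictly} in $\Omega$ if
\[
u_k\to u\text{ in }L^1(\Omega)\qquad\text{and}\qquad\limsup_{k\to\infty}\|Du_k\|(\Omega)\le\|Du\|(\Omega).
\]
The following facts can be found in \cite[Chapter 3]{AFP} or \cite[Chapter 5]{EG}.

\begin{enumerate}
\item[(F1)] For open $U$, the map $u\mapsto\|Du\|(U)$ is lower semicontinuous in $L^1(U)$. Bounded sequences in $BV(\R^n)$ have subsequences converging in $L^1_{\rm loc}(\R^n)$.
\item[(F2)] Every $u\in BV(\Omega)$ is a strict limit of functions in $W^{1,1}(\Omega)$.
\item[(F3)] The standard mollifications $v_\varepsilon$ of $v\in BV(\R^n)$ belong to $W^{1,1}(\R^n)$, converge to $v$ in $L^1(\R^n)$, and satisfy $\|v_\varepsilon\|_{\R^n}\le\|v\|_{\R^n}$ and $\|Dv_\varepsilon\|(\Omega)\le\|Dv\|(B(\Omega,\varepsilon))$.
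\item[(F4)] (Coarea formula.) $\|Du\|(A)=\int_\R P(\{u>t\},A)\,dt$ for $u\in BV(U)$ and Borel $A\subset U$.
\item[(F5)] (Sobolev and Poincar\'e inequalities.) $\|v\|_{L^{n/(n-1)}(\R^n)}\le C\|Dv\|(\R^n)$ for $v\in BV(\R^n)$, and $\|v-v_B\|_{L^1(B)}\le C\diam(B)\|Dv\|(B)$ for a ball $B$ and $v\in BV(B)$.
\item[(F6)] If $F$ has locally finite perimeter in $\R^n$, then $D\chi_F=\nu_F\,\Ha^{n-1}\res\partial^MF$ with a Borel unit vector field $\nu_F$. Thus, given (PE2), condition (PE3) says that $P(\widetilde E,\partial\Omega)=0$.
\end{enumerate}

\subsection{Measure density and the Poincar\'e inequality for extension domains}

The two lemmas below are known, and we include their short proofs. The first is from \cite{HKT} for $W^{1,1}$ and from \cite[Proposition 2.3]{GR} for $BV$. We derive it from the differential inequality familiar from density estimates for minimal surfaces.

\begin{lemma}\label{lem:density}
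If $\Omega$ is a $W^{1,1}$- or a $BV$-extension domain, there are $c,r_0>0$ such that $|\Omega\cap B(x,r)|\ge cr^n$ for all $x\in\overline\Omega$ and $0<r\le r_0$. In particular, $|\partial\Omega|=0$.
\end{lemma}

\begin{proof}
The function $m(r)=|\Omega\cap B(x,r)|$ is positive and locally Lipschitz on $(0,\infty)$. Restrict $(1-\dist(\cdot,B(x,r))/\varepsilon)_+$ to $\Omega$, apply the Sobolev inequality to its extension, and let $\varepsilon\searrow0$. This gives
\[
m(r)^{1-1/n}\le C\big(m(r)+m'(r)\big)\qquad\text{for almost every }r.
\]
If $C|B(0,r_0)|^{1/n}\le\frac12$, then for $r\le r_0$ the term $Cm(r)$ can be absorbed in the left-hand side. Hence $(m^{1/n})'\ge1/(2nC)$ almost everywhere on $(0,r_0)$, and we integrate. The last claim follows because $\Omega$ has density zero at almost every point of its complement.
\end{proof}

\begin{lemma}\label{lem:poincare}
If $\Omega$ is a $BV$-extension domain, then $\|u-u_\Omega\|_\Omega\le C\|Du\|(\Omega)$ for all $u\in BV(\Omega)$.
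\end{lemma}

\begin{proof}
Otherwise there are $u_k$ with mean zero, $\|u_k\|_{L^1(\Omega)}=1$ and $\|Du_k\|(\Omega)\to0$. By (F1), applied to their extensions, a subsequence converges in $L^1(\Omega)$ to some $u$ with $Du=0$. Since $\Omega$ is connected, $u$ is a constant with mean zero and $L^1$-norm one, which is impossible.
\end{proof}

\section{Equivalence of the three extension properties}\label{sec:main}

We first show that it is enough to extend strict approximations of a function. Theorem \ref{thm:main} is then a matter of choosing the approximations.

\subsection{Extension by successive approximation}

\begin{proposition}\label{prop:key}
Let $(X,Y)$ be one of the pairs
\[
\big(W^{1,1}(\R^n),W^{1,1}(\Omega)\big),\qquad\big(BV_*(\R^n),BV(\Omega)\big).
\]
Suppose that there is $M$ such that every $u\in Y$ is the strict limit in $\Omega$ of functions $v_k\in X$ with $\limsup_k\|v_k\|_{\R^n}\le M\|u\|_\Omega$. Then every $u\in Y$ has an extension $v\in X$ with $\|v\|_{\R^n}\le2(M+2)\|u\|_\Omega$.
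\end{proposition}

\begin{proof}
We claim that for each $u\in Y$ there is $Su\in X$ with
\begin{equation}\label{eq:half}
\|Su\|_{\R^n}\le(M+2)\|u\|_\Omega\qquad\text{and}\qquad\|u-Su\|_\Omega\le\tfrac12\|u\|_\Omega.
\end{equation}
We may assume $u\ne0$. Choose an open set $U\Subset\Omega$ with $\|Du\|(\Omega\setminus U)<\frac14\|u\|_\Omega$. Strict convergence in $\Omega$ and lower semicontinuity in $U$ give
\begin{equation}\label{eq:tight}
\limsup_{k\to\infty}\|Dv_k\|(\Omega\setminus U)\le\|Du\|(\Omega)-\|Du\|(U)<\tfrac14\|u\|_\Omega.
\end{equation}
Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $U$, and put
\[
w_k=v_k+\eta(u-v_k).
\]
The second term belongs to $Y$ and has compact support in $\Omega$. Extending it by zero, we get $w_k\in X$. Let $\varepsilon_k=(1+\|\nabla\eta\|_\infty)\|u-v_k\|_{L^1(\Omega)}$, so that $\varepsilon_k\to0$. The product rule, applied to $w_k=(1-\eta)v_k+\eta u$ and to $u-w_k=(1-\eta)(u-v_k)$, yields
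\begin{align*}
\|w_k\|_{\R^n}&\le\|v_k\|_{\R^n}+\|u\|_\Omega+\varepsilon_k,\\
\|u-w_k\|_\Omega&\le\|Du\|(\Omega\setminus U)+\|Dv_k\|(\Omega\setminus U)+\varepsilon_k.
\end{align*}
By \eqref{eq:tight}, $Su=w_k$ satisfies \eqref{eq:half} when $k$ is large.

Now let $u_0=u$ and $u_{j+1}=u_j-(Su_j)|_\Omega\in Y$. Then $\|u_j\|_\Omega\le2^{-j}\|u\|_\Omega$, so $v=\sum_{j\ge0}Su_j$ converges in the Banach space $X$ and obeys the stated bound. On $\Omega$ the series telescopes to $u$.
\end{proof}

As a first consequence, only characteristic functions need to be extended.

\begin{lemma}\label{lem:sets}
Suppose that there is $M$ such that every characteristic function $\chi_E\in BV(\Omega)$ has an extension $f_E\in BV_*(\R^n)$ with $\|f_E\|_{\R^n}\le M\|\chi_E\|_\Omega$. Then $\Omega$ is a strong $BV$-extension domain.
\end{lemma}

\begin{proof}
Let $u\in BV(\Omega)$ and $\varphi(t)=\|\chi_{\{u>t\}}\|_\Omega+\|\chi_{\{u<-t\}}\|_\Omega$. By Cavalieri's principle and the coarea formula, for every $h>0$,
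\[
\int_0^h\sum_{j=0}^\infty\varphi(s+jh)\,ds=\int_0^\infty\varphi(t)\,dt=\|u\|_\Omega.
\]
Hence for some $s\in(0,h)$ the levels $t_j=s+jh$ satisfy $h\sum_j\varphi(t_j)\le\|u\|_\Omega$. The series
\[
v_h=h\sum_{j=0}^\infty\big(f_{\{u>t_j\}}-f_{\{u<-t_j\}}\big)
\]
therefore converges in $BV_*(\R^n)$, with $\|v_h\|_{\R^n}\le M\|u\|_\Omega$ and $\|v_h\|_\Omega\le\|u\|_\Omega$. Moreover $|v_h-u|\le h$ almost everywhere in the bounded set $\Omega$. The last two inequalities show that $v_h\to u$ strictly in $\Omega$ as $h\searrow0$, and Proposition \ref{prop:key} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We compare each of (1) and (3) with (2).

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
Let $u\in W^{1,1}(\Omega)$, and let $v\in BV_*(\R^n)$ extend $u$ with $\|v\|_{\R^n}\le C\|u\|_\Omega$. By (F3) its mollifications $v_\varepsilon\in W^{1,1}(\R^n)$ obey the same bound and converge to $u$ in $L^1(\Omega)$. The convergence is strict, since
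\[
\limsup_{\varepsilon\searrow0}\|Dv_\varepsilon\|(\Omega)\le\|Dv\|(\overline\Omega)=\|Du\|(\Omega).
\]
Apply Proposition \ref{prop:key} to the first pair.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Given $u\in BV(\Omega)$, take $u_k\in W^{1,1}(\Omega)$ converging strictly to $u$, and extend them to $v_k\in W^{1,1}(\R^n)$ with $\|v_k\|_{\R^n}\le C\|u_k\|_\Omega$. Then $\limsup_k\|v_k\|_{\R^n}\le C\|u\|_\Omega$, and $v_k\in BV_*(\R^n)$ because $|\partial\Omega|=0$ by Lemma \ref{lem:density}. Apply Proposition \ref{prop:key} to the second pair.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Let $E\subset\Omega$ with $P(E,\Omega)<\infty$, and put $a=|E|/|\Omega|$. By (2) and Lemma \ref{lem:poincare}, $\chi_E-a$ has an extension $v\in BV_*(\R^n)$ with $\|Dv\|(\R^n)\le CP(E,\Omega)$. All the sets $F_t=\{v+a>t\}$, $0<t<1$, satisfy (PE1), and by the coarea formula
\[
\int_0^1P(F_t,\R^n)\,dt\le CP(E,\Omega),\qquad\int_0^1P(F_t,\partial\Omega)\,dt=0.
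\]
So one of them satisfies (PE2) and (PE3) as well.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(2)$]
Fix a ball $B\supset\overline\Omega$ and $\zeta\in C_c^\infty(B)$ equal to $1$ near $\overline\Omega$. Given $E\subset\Omega$ with $P(E,\Omega)<\infty$, let $f=\chi_{\widetilde E}$. The Poincar\'e inequality on $B$ and (PE2) give $\|f-f_B\|_B\le CP(E,\Omega)$, and (PE1) gives $|\Omega|f_B\le|E|+\|f-f_B\|_{L^1(B)}$. Thus
\[
\|\zeta f\|_{\R^n}\le C\|f\|_B\le C\|\chi_E\|_\Omega.
\]
The function $\zeta f$ extends $\chi_E$ and lies in $BV_*(\R^n)$ by (PE3). Apply Lemma \ref{lem:sets}.
\end{proof}

\section{One-sided boundary points of extension domains}\label{sec:onesided}

We now turn to the geometry of the boundary. A set is \emph{purely $(n-1)$-unrectifiable} if it meets every Lipschitz image of $\R^{n-1}$ in an $\Ha^{n-1}$-null set. It is equivalent to test only with rotated graphs of Lipschitz functions $\R^{n-1}\to\R$. For a unit vector $\nu$ we write $\Pi_{x,\nu}=\{y:(y-x)\cdot\nu>0\}$. In this section and the next we use two more facts from \cite[Sections 2.11, 3.5 and 3.9]{AFP}.

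\begin{enumerate}
\item[(F7)] If $F$ and $A$ have locally finite perimeter, then $\partial^MF$ is covered, up to an $\Ha^{n-1}$-null set, by countably many rotated Lipschitz graphs, and $\nu_F=\pm\nu_A$ at $\Ha^{n-1}$-almost every point of $\partial^MF\cap\partial^MA$.
\item[(F8)] If $z\in BV_{\rm loc}(\R^n)$ and $K$ is a Borel set with $\Ha^{n-1}(K)<\infty$ and $\|Dz\|(K)>0$, then $K$ contains a jump point $x$ of $z$. That is, there are a unit vector $\nu$ and real numbers $z^+\ne z^-$ with $\int_{B(x,r)\cap\Pi_{x,\pm\nu}}|z-z^\pm|\,dy=o(r^n)$ as $r\searrow0$.
\end{enumerate}

Call $x\in\partial\Omega$ \emph{one-sided} if $\Omega\cap\Pi_{x,\nu}$ has density zero at $x$ for some $\nu$, and let $N$ be the set of the remaining points of $\partial\Omega$. The upper density of $\Omega\cap\Pi_{x,\nu}$ at $x$ is Borel in $x$ and Lipschitz in $\nu$, so $N$ is a Borel set.

\begin{theorem}\label{thm:onesided}
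A bounded $BV$-extension domain $\Omega\subset\R^n$ is a $W^{1,1}$-extension domain if and only if $N$ is purely $(n-1)$-unrectifiable.
\end{theorem}

Next to a one-sided point there is room to move a jump out of $\overline\Omega$. To make this precise, for a unit vector $e$ and $r>0$ put
\[
V(x,e,r)=\{y\in B(x,r):(y-x)\cdot e>\tfrac12|y-x|\},\qquad
S_{e,r}=\{x\in\partial\Omega:V(x,e,r)\cap\overline\Omega=\emptyset\}.
\]
The cones are open, so the sets $S_{e,r}$ are closed. The next lemma uses measure density in the same way as the proof of \cite[Corollary 4.3]{GR}.

\begin{lemma}\label{lem:cone}
If $\Omega$ is a $BV$-extension domain, then $\partial\Omega\setminus N$ is covered by countably many of the sets $S_{e,r}$.
\end{lemma}

\begin{proof}
Let $\Omega\cap\Pi_{x,\nu}$ have density zero at $x\in\partial\Omega$. From a fixed countable dense subset of the unit sphere pick $e$ with $|e-\nu|<\frac14$. If $y\in\overline\Omega\cap V(x,e,r_0)$ and $\rho=|y-x|$, then $B(y,\rho/4)\subset\Pi_{x,\nu}\cap B(x,2\rho)$. By Lemma \ref{lem:density},
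\[
|\Omega\cap\Pi_{x,\nu}\cap B(x,2\rho)|\ge c(\rho/4)^n.
\]
This fails for small $\rho$, so $x\in S_{e,1/k}$ for some $k\in\mathbb N$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:onesided}]
Let $\Gamma$ be a rotated Lipschitz graph and $A$ a component of $\R^n\setminus\Gamma$. The set $E=A\cap\Omega$ has finite perimeter in $\Omega$, so Theorem \ref{thm:main} provides $\widetilde E$ with (PE1)--(PE3). At $\Ha^{n-1}$-almost every $x\in\Gamma\cap\partial\Omega$ the graph has a tangent plane and $x\notin\partial^M\widetilde E$. By the first property, $A$ differs from a half-space $\Pi_{x,\nu}$ by a set of density zero at $x$. By the second, $\Omega\cap A$ or $\Omega\setminus A$ has density zero at $x$. Hence $x$ is one-sided, and $\Ha^{n-1}(\Gamma\cap N)=0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:onesided}]
By Theorem \ref{thm:main} it is enough to verify the hypothesis of Lemma \ref{lem:sets}. Given $\chi_E\in BV(\Omega)$, extend it to $v\in BV(\R^n)$ with $\|v\|_{\R^n}\le C\|\chi_E\|_\Omega$. As $\int_0^1\|\chi_{\{v>t\}}\|_{\R^n}\,dt\le\|v\|_{\R^n}$, some level set $F$ satisfies $\chi_F=\chi_E$ in $\Omega$ and $\|\chi_F\|_{\R^n}\le C\|\chi_E\|_\Omega$.

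The set $\partial^MF\cap\partial\Omega$ has finite $\Ha^{n-1}$-measure, and by (F7) it meets $N$ in a null set. By Lemma \ref{lem:cone} and inner regularity it is, up to a null set, an at most countable disjoint union of compact sets $K$ with the following properties: $\Ha^{n-1}(K)>0$, and for some $e$ and $r$ depending on $K$ we have $K\subset S_{e,r}$, $\diam K<r/2$, and $\nu_F\cdot e$ does not change sign on $K$. For each such $K$ we shall find $z_K\in BV(\R^n)$ with
\begin{equation}\label{eq:zK}
z_K=0\text{ in }\Omega,\qquad Dz_K\res\partial\Omega=D\chi_F\res K,\qquad\|z_K\|_{\R^n}\le4\Ha^{n-1}(K).
\end{equation}
Then $f_E=\chi_F-\sum_Kz_K$ extends $\chi_E$, belongs to $BV_*(\R^n)$, and has norm at most $5\|\chi_F\|_{\R^n}$, as required.

Fix $K$ and use coordinates $y=(y',y_n)$ in which $e=e_n$. Consider the $1$-Lipschitz function and its epigraph
\[
g(y')=\min_{x\in K}\big(x_n+|y'-x'|\big),\qquad A=\{y:y_n>g(y')\}.
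\]
For $y\in\overline A\cap B(K,r/2)$, a point $x\in K$ attaining the minimum satisfies $y_n-x_n\ge|y'-x'|$ and $|y-x|<r$. Either $y=x$, and then $y\in K\cap\partial A$, or $y\in V(x,e,r)$, and then $y\notin\overline\Omega$. Since $K\subset\overline A\cap\partial\Omega$, it follows that
\begin{equation}\label{eq:touch}
\overline A\cap B(K,r/2)\cap\overline\Omega=K\subset\partial A.
\end{equation}
For $0<\delta<r/2$ let $\psi=(1-\dist(\cdot,K)/\delta)_+$ and $z=\psi\chi_A$. Then
\[
Dz=\psi\,\nu_A\,\Ha^{n-1}\res\partial A+\chi_A\nabla\psi\,dy.
\]
By \eqref{eq:touch} and $|\partial\Omega|=0$, we have $z=0$ in $\Omega$ and $Dz\res\partial\Omega=\nu_A\,\Ha^{n-1}\res K$. As $\nu_A\cdot e>0$, the sign in $\nu_F=\pm\nu_A$ is the same at almost every point of $K$. With this sign, $z_K=\pm z$ has the first two properties in \eqref{eq:zK}.

Finally, let $K'\subset\R^{n-1}$ be the projection of $K$, and $U_\delta\subset\R^{n-1}$ its $\delta$-neighbourhood. Every $y\in\overline A\cap B(K,\delta)$ has $y'\in U_\delta$ and $0\le y_n-g(y')<2\delta$. Hence
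\[
\|z\|_{\R^n}\le\big(2\delta+\sqrt2+2\big)\Ha^{n-1}(U_\delta).
\]
As $\delta\searrow0$ the right-hand side tends to $(2+\sqrt2)\Ha^{n-1}(K')<4\Ha^{n-1}(K)$. A small $\delta$ therefore gives the third property.
\end{proof}

\section{The planar characterization}

To deduce Theorem \ref{thm:planar} from Theorem \ref{thm:onesided} we need one lemma. As in \cite{KMS}, we test the extension property with a curve that is closed up outside $\Omega$.

Let $\alpha\colon[0,L]\to\R^2$ be a closed curve parametrized by arc length, and let $\mu$ be the image under $\alpha$ of the vector measure $(-\alpha_2',\alpha_1')\,dt$. Since $\int_0^L\nabla\phi(\alpha)\cdot\alpha'\,dt=0$ for every test function $\phi$, the measure $\mu$ is curl-free. Therefore $\mu=Dw$ for some $w\in BV_{\rm loc}(\R^2)$. Up to an additive constant, $w$ is the winding number of $\alpha$.

\begin{lemma}\label{lem:planar}
Let $\Omega\subset\R^2$ be a bounded $BV$-extension domain and $\Omega_i$ a component of $\R^2\setminus\overline\Omega$. Then $N\cap\overline{\Omega_i}$ is purely $1$-unrectifiable.
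\end{lemma}

\begin{proof}
Suppose that $K=\Gamma\cap N\cap\overline{\Omega_i}$ has positive length for some rotated Lipschitz graph $\Gamma$. This length is finite because $K$ is bounded. Let $\varepsilon>0$. By the Lebesgue density theorem, $\Gamma$ has a subarc $J$ of length $\ell>0$, with endpoints $a,b\in K$, such that $\Ha^1(J\setminus K)<\varepsilon\ell$. Choose $a',b'\in\Omega_i$ with $|a-a'|,|b-b'|<\varepsilon\ell$. Let $\alpha$ run through $J$, the segment $[b,b']$, a polygonal path in $\Omega_i$ from $b'$ to $a'$, and the segment $[a',a]$, and let $w$ be as above. The polygonal path avoids $\overline\Omega$, the set $K$ lies in $\partial\Omega$, and $J$ is a simple arc. Thus
\[
\|Dw\|(\Omega)\le\Ha^1(J\setminus K)+2\varepsilon\ell\le3\varepsilon\ell,\qquad
\|Dw\|(K)\ge\Ha^1(J\cap K)-2\varepsilon\ell\ge(1-3\varepsilon)\ell.
\]
By Lemma \ref{lem:poincare} there is $v\in BV(\R^2)$ with $v=w-w_\Omega$ in $\Omega$ and $\|Dv\|(\R^2)\le C\varepsilon\ell$. The function $z=w-w_\Omega-v$ vanishes in $\Omega$, and $\|Dz\|(K)\ge(1-3\varepsilon-C\varepsilon)\ell>0$ if $\varepsilon$ is small.

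By (F8), $z$ has a jump point $x\in K$. One of its two one-sided values is nonzero, say $z^+$. Since $z=0$ in $\Omega$,
\[
|z^+|\,|\Omega\cap\Pi_{x,\nu}\cap B(x,r)|\le\int_{B(x,r)\cap\Pi_{x,\nu}}|z-z^+|\,dy=o(r^2).
\]
So $x$ is one-sided, contrary to $K\subset N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Write $H=\partial\Omega\setminus\bigcup_i\overline{\Omega_i}$. By Lemma \ref{lem:cone}, every one-sided point is the vertex of a cone disjoint from $\overline\Omega$. The cone is connected, so it lies in some $\Omega_i$, and its vertex is not in $H$. Consequently
\[
N=H\cup\bigcup_{i\in I}\big(N\cap\overline{\Omega_i}\big).
\]
Since $I$ is countable, Lemma \ref{lem:planar} shows that $N$ is purely $1$-unrectifiable if and only if $H$ is. The result now follows from Theorem \ref{thm:onesided}.
\end{proof}

\end{document}
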